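\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BHH}{\mathbb{H}^3}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Si}{S^2_\infty}
\newcommand{\PI}{\partial_\infty}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title[The Topology of Minimizing $H$-Surfaces in $\BHH$]{The Topology of Minimizing $H$-Surfaces in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

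\begin{abstract}
In this paper, we revisit the statement that every open orientable surface embeds properly in $\BHH$ as a minimizing $H$-surface for every $0\le H<1$. We show that it is false: for $7/8\le H<1$, all such surfaces have genus zero. We give a short proof of the statement for $0\le H<H_0\approx 0.652$, and of its genus zero case for all $0\le H<1$. The proof uses no bridge principle and no uniqueness theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topological types of complete constant mean curvature surfaces in $\BHH$. Anderson \cite{An} solved the asymptotic Plateau problem for area minimizing surfaces, and Hardt and Lin \cite{HL} described the solutions near infinity. Tonegawa \cite{To} extended both results to mean curvature $|H|<1$. These theorems do not control the topology of the solution.

Oliveira and Soret \cite{OS} realized every finite orientable topological type by a stable minimal surface. Then Mart\'in and White \cite{MW} realized every open orientable surface by a properly embedded area minimizing surface, by means of a bridge principle at infinity. The main theorem of Coskunuzer \cite[Theorem 1.1]{Co} asserts the same for minimizing $H$-surfaces, for all $0\le H<1$.

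That assertion cannot be proved at full strength, because it fails for $H$ close to $1$.

\begin{thm}\label{no}
Let $7/8\le H<1$. Then every connected, properly embedded, stable $H$-surface in $\BHH$ has genus zero. In particular, this holds for minimizing $H$-surfaces.
\end{thm}

To state what we can prove in the positive direction, let
\begin{equation}\label{omega}
\nu(z)=(1+H)z^2-H,\qquad \omega(H)=\int_0^1\frac{\nu}{\sqrt{1-\nu^2}}\,dz .
\end{equation}
The function $\omega$ has a single zero $H_0\approx0.652$ in $[0,1)$, and it is positive on $[0,H_0)$ (see the appendix).

\begin{thm}\label{yes}
Let $S$ be an open orientable surface, and let $0\le H<1$. If $H<H_0$, or if $S$ has genus zero, then $S$ can be properly embedded in $\BHH$ as a minimizing $H$-surface.
\end{thm}

The case $H=0$ is the existence theorem of \cite{MW}. For $H\ge7/8$, the two theorems determine exactly which surfaces occur. \emph{We do not decide the case of positive genus with $H_0\le H<7/8$.} The number $H_0$ is also the point where the $H$-strips used in \cite{Co} cease to exist (see Final Remarks).

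The outline of the proof of Theorem \ref{yes} is as follows. To each open set $\Omega$ in the sphere at infinity we assign its innermost minimizer. This surface inherits the reflection properties of $\Omega$. Using them, we show that a thin round annulus gives an annulus, and that the same annulus with a thin slit gives a punctured torus. Then we intersect M\"obius copies of these two domains and of a disk, placed far apart along a tree. The resulting surface is the boundary connected sum of the pieces. Unlike \cite{MW} and \cite{Co}, we need no strips or skillets, no uniqueness of minimizers, and no control of the topology through an infinite sequence of modifications.

Several ingredients are borrowed. Innermost minimizers, blow-ups at infinity, and the use of the simple exhaustions of \cite{FMM} appear in \cite{MW} and \cite{Co}. Lemma \ref{reflect} is a variational form of Alexandrov reflection (compare \cite{LR}). The annuli are among the rotational surfaces of Gomes \cite{Go}, and the placement of the pieces imitates Klein's combination theorem. For Theorem \ref{no}, we apply the method of Cheng and Yau \cite{CY} to a positive Jacobi field together with Simons' identity, as Lynch \cite{Ly} does for minimal hypersurfaces of Euclidean space. The role of the principal curvature $-1$ is familiar from Epstein's work \cite{Ep}.

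Section 2 sets up innermost minimizers. In Section 3, we construct the annulus and the torus. We prove Theorem \ref{yes} in Section 4 and Theorem \ref{no} in Section 5, which is independent of Sections 3 and 4. Section 6 contains concluding remarks, and one computation is left to the appendix.

\section{Preliminaries}

We use the following definition, as in \cite{Co}.

\begin{defn}
An \emph{$H$-surface} is a surface of constant mean curvature $H$, the average of the principal curvatures. It is \emph{minimizing} if each compact piece minimizes $I_H=\text{Area}+2H\cdot(\text{signed volume})$ among oriented surfaces with the same boundary. It is \emph{stable} if the second variation $\int|\nabla f|^2-(|A|^2-2)f^2$ of $I_H$ is nonnegative for all compactly supported $f$. Thus minimizing $H$-surfaces are stable.
\end{defn}

\noindent{\bf Notation:} Open surfaces are connected. We write $\BHH=\{(w,z): w=x+iy\in\BC,\ z>0\}$ and $\Si=\BC\cup\{\infty\}$, and $|p|$ is the Euclidean norm. For $X\subset\BHH$, $\PI X$ is the set of limit points of $X$ in $\Si$. We say that $X$ \emph{covers} $Z\subset\Si$ if $X\supset\U\cap\BHH$ for some neighborhood $\U$ of $Z$ in $\BHH\cup\Si$. In Sections 2--4 we allow $-1<H<1$, and we put $c=H/\sqrt{1-H^2}$.

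\medskip

For a set $E$ of locally finite perimeter and a bounded open set $U$, let
$$I(E;U)=\Per(E;U)-2H\Vol(E\cap U).$$
We call $E$ a \emph{minimizer} if $I(E;U)\le I(E';U)$ whenever $E\triangle E'\Subset U$. Taking complements replaces $H$ by $-H$. We use three standard facts of geometric measure theory (see \cite[Parts II, III]{Ma} and \cite{Mo}).

\begin{itemize}
\item[(R)] After a change on a null set, which we always make, a minimizer is an open set lying on one side of a properly embedded real analytic surface. This surface has mean curvature $H$ with respect to the inner normal.
\item[(C)] Any sequence of minimizers, or of minimizers in balls exhausting $\BHH$, has a subsequence converging in $L^1_{loc}$ to a minimizer, possibly $\emptyset$ or $\BHH$. The boundaries converge smoothly, with multiplicity one, on compact sets.
\item[(S)] $I(E\cap F;U)+I(E\cup F;U)\le I(E;U)+I(F;U)$.
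\end{itemize}
By (C) and homogeneity, boundaries of minimizers have bounded curvature and tubular neighborhoods of uniform width. They have no compact components, since a closed surface has mean curvature greater than $1$ where it touches an enclosing sphere.

\begin{rmk}\label{sets}
The boundary of a minimizer $E$ is a minimizing $H$-surface. Indeed, let $\Sigma_0\subset\partial E$ be compact, and let $\Sigma_1$ have the same boundary. Then $\Sigma_1-\Sigma_0$ bounds a compactly supported integer valued function $g$. Put $F_k=\{1_E+g\ge k\}$. By the coarea formula, for large $U$ the difference $|\Sigma_1|-|\Sigma_0|-2H\int g$ is at least
$$I(F_1;U)-I(E;U)+\sum_{k\ge2}(\Per-2H\Vol)(F_k)+\sum_{k\le0}(\Per+2H\Vol)(F_k^c).$$
This is nonnegative, because bounded sets in $\BHH$ satisfy $\Per\ge2\Vol$.
\end{rmk}

\begin{lem}[Comparison]\label{compare}
Let $E$ and $F$ be minimizers.
\begin{itemize}
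\item[(a)] If $E\triangle E'\Subset U$ and $I(E';U)\le I(E;U)$, then $E'=E$.
\item[(b)] If $O$ is open and $(F\setminus E)\cap O\Subset O$, then $F\cap O\subset E$.
\item[(c)] If $E$ covers $\PI F$, then $F\cup\partial F\subset E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The set $E'$ is also a minimizer. The analytic surfaces $\partial E$ and $\partial E'$ agree outside a compact set and have no compact components, so they coincide.

(b) Let $W=(F\setminus E)\cap O\Subset U\Subset O$. In $U$, the sets $F\setminus W$ and $E\cup W$ equal $E\cap F$ and $E\cup F$. By (S) and the minimality of $E$, we get $I(F\setminus W;U)\le I(F;U)$. Now apply (a).

(c) By (b) with $O=\BHH$, we have $F\subset E$. If the boundaries touched, they would share a component by the maximum principle. That component would accumulate on $\PI F$, which $E$ covers.
\end{proof}

For an open round disk $B\subset\Si$, the \emph{cap} $\C(B)$ is the image of $\{y>-cz\}$ under an isometry taking $\{y>0\}$ to $B$. Caps increase with $B$. The translates of $\{y=-cz\}$ foliate $\BHH$, and their outer unit normal has divergence $2H$. Hence caps are minimizers, by the divergence theorem.

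\begin{defn}
For an open set $\Omega\subset\Si$, let $E(\Omega)$ be the union of all minimizers $F$ with $\PI F\subset\Omega$. Let $\Sigma(\Omega)=\partial E(\Omega)$.
\end{defn}

Clearly $E(\Omega)$ increases with $\Omega$, and $E(g\Omega)=gE(\Omega)$ for every isometry $g$.

\begin{lem}\label{inner}
\begin{itemize}
\item[(a)] $E(\Omega)$ is the smallest minimizer that covers $\Omega$. For a round disk, $E(B)=\C(B)$.
\item[(b)] If $\Omega_n\subset\Omega$, and each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, then $E(\Omega_n)\to E(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
First, we show that each compact $Z\subset\Omega$ is covered by a minimizer $F$ with $\PI F\subset\Omega$. Choose finitely many disks $B_i\Subset\Omega$ whose union contains $Z$, and let $G=\bigcup\C(B_i)$. Let $F_R$ minimize $I$ among the sets that agree with $G$ outside the closed ball of radius $R$ about a fixed point. Since $F_R\cup\C(B_i)$ is such a set, (S) gives $I(F_R\cap\C(B_i))\le I(\C(B_i))$. So $\C(B_i)\subset F_R$ by Lemma \ref{compare}(a). In the same way, $F_R\subset\C(B)$ for every disk $B\supset\bigcup B_i$. Take for $F$ a subsequential limit as $R\to\infty$.

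Now let compact sets $Z_k$ exhaust $\Omega$, and choose such minimizers $F_k$ so that $F_{k+1}$ covers $Z_k\cup\PI F_k$. By Lemma \ref{compare}(c), they increase and their union is $E(\Omega)$. So $E(\Omega)$ is a minimizer by (C), and it covers $\Omega$. By Lemma \ref{compare}(c) again, it lies in every minimizer that covers $\Omega$. The caps of the disks $B'\Subset B$ exhaust $\C(B)$, so $E(B)=\C(B)$.

For (b), any subsequential limit lies in $E(\Omega)$ and contains every $F_k$.
\end{proof}

\begin{lem}[Reflection]\label{reflect}
Let $O$ be an open half-space over the disk $B$, and let $\sigma$ be the reflection in $\partial O$. If $\sigma(\Omega\cap B)\subset\Omega$, then $\sigma(E(\Omega)\cap O)\subset E(\Omega)$.
\end{lem}

\begin{proof}
Let $E=E(\Omega)$, and let $F$ be a minimizer with $\PI F\subset\Omega$. By Lemma \ref{compare}(c), the open set $\sigma E$ contains $\ov F\cap\partial O$. It also covers $\PI F\cap\ov B\subset\sigma\Omega$. Hence $(F\setminus\sigma E)\cap O\Subset O$, and $F\cap O\subset\sigma E$ by Lemma \ref{compare}(b). Take the union over $F$.
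\end{proof}

We finish this section with blow-ups. The \emph{view} of a set from $p=(w_0,z_0)$ is its image under the isometry $(w,z)\mapsto(w-w_0,z)/z_0$. We write $\Omega_n\to\Omega$ if each compact subset of $\Omega\cap\BC$ eventually lies in $\Omega_n$, and each compact subset of $\BC\setminus\ov\Omega$ eventually misses $\Omega_n$. A \emph{smooth domain} is an open subset of $\Si$ whose closure is a smooth subsurface with that interior. The second part of the next lemma goes back to \cite{HL} and \cite{To}.

\begin{lem}\label{blow}
\begin{itemize}
\item[(a)] If $\Omega_n$ converges to a half-plane $B$, to $\BC$, or to $\emptyset$, then $E(\Omega_n)$ converges to $\C(B)$, $\BHH$, or $\emptyset$, respectively.
\item[(b)] If $M$ is a smooth domain, then $T(M)=\Sigma(M)\cup\partial M$ is a compact $C^1$ surface with boundary $\partial M$, transverse to $\Si$.
\end{itemize}
\end{lem}

\begin{proof}
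(a) If $B'\subset\Omega_n\subset B''$ for round disks $B'$ and $B''$, then $\C(B')\subset E(\Omega_n)\subset\C(B'')$. These caps squeeze every subsequential limit.

(b) We may assume that $M$ is bounded in $\BC$. Comparison with caps gives $\PI\Sigma(M)\subset\partial M$. If $z_n\to0$, the views of $M$ from $(w_n,z_n)$ subconverge to a half-plane, to $\BC$, or to $\emptyset$, so (a) applies. Near $\partial M$, use the nearest point $\xi\in\partial M$ and the inward signed distance $\eta$ as coordinates. Blowing up at points of $\Sigma(M)$ shows that $\eta/z\to-c$ on $\Sigma(M)$ as $z\to0$. Blowing up at the points $(\xi,z)$ then shows that, for small $z$, $\Sigma(M)$ is a graph $\eta=h(\xi,z)$ with $h_\xi\to0$ and $h_z\to-c$ uniformly as $z\to0$.
\end{proof}

\section{An Annulus and a Punctured Torus}

Let $P$ be the geodesic plane $\{|p|=1\}$, and let $t=\log|p|$. In this section, rays are Euclidean rays from the origin.

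\begin{lem}\label{double}
Let $\Omega\Subset\BC\setminus\{0\}$ be invariant under inversion in the unit circle, and suppose that it meets each ray in a connected set. Then $D=E(\Omega)\cap P$ has smooth boundary in $P$, and $\Sigma(\Omega)\cap\{t\ge0\}$ is a radial graph over $\ov D$. Hence $\Sigma(\Omega)$ is homeomorphic to the double of $\ov D$ along $\partial D$.
\end{lem}

\begin{proof}
The set $E=E(\Omega)$ is symmetric in $P$, so $\Sigma=\partial E$ meets $P$ orthogonally. Comparison with caps shows that $t$ is bounded on $E$. Apply Lemma \ref{reflect} to the half-spaces $\{t>s\}$, $s\ge0$. We find that if $p\in P$ and $e^{t}p\in E$, then $e^{t'}p\in E$ for $0\le t'\le t$. The same then holds for $\ov E$.

Thus, if a ray met $\Sigma\cap\{t\ge0\}$ twice, the segment between the two points would lie in $\Sigma$. By analyticity the whole ray would lie in $\Sigma$, which is impossible as $t$ is bounded. So radial projection is a proper continuous bijection from $\Sigma\cap\{t\ge0\}$ to $\ov E\cap P=\ov D$.
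\end{proof}

\begin{lem}[Annulus]\label{annulus}
Let $-1<H<H_0$ and $\A=\{e^{-\delta}<|w|<e^\delta\}$. For small $\delta>0$, the set $P\setminus E(\A)$ is a closed round disk, and $T(\A)$ is an annulus.
\end{lem}

\begin{proof}
The set $D=E(\A)\cap P$ is rotationally symmetric and contains the complement of a compact subset of $P$. It has no bounded component, since $\Sigma(\A)$ has no compact component. So $P\setminus D$ is a closed round disk or is empty. By Lemma \ref{double}, it remains to exclude $D=P$.

If $D=P$, then $\Sigma(\A)$ consists of two radial graphs over $P$, each asymptotic to one circle of $\partial\A$. By the maximum principle, applied with the dilates of the corresponding caps,
$$E(\A)=\C(\{|w|<e^\delta\})\cap\C(\{|w|>e^{-\delta}\}\cup\{\infty\}).$$
Suppose that this happens for a sequence $\delta\to0$. If $H<0$, this set eventually fails to contain $P$. If $H=0$, its boundary converges to $P$ with multiplicity two, contrary to (C). If $H>0$, it converges to an isometric copy of the wedge $\{|y|<cz\}$, which is then a minimizer by (C). This contradicts Lemma \ref{wedge} in the appendix.
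\end{proof}

Fix such a $\delta$. Let $L_\e$ be the closed sector $\{|\arg w-\pi|\le\e\}$. In the coordinates $(\log|w|,\arg w)$, the set $\A\setminus L_\e$ is a rectangle. Round its corners within distance $\e$, keeping it convex and symmetric. We get a smooth domain $M_\e\subset\A$ with one boundary curve, to which Lemma \ref{double} applies.

\begin{lem}[Torus]\label{torus}
Let $0\le H<H_0$. For small $\e>0$, $T(M_\e)$ is a torus with one hole.
\end{lem}

\begin{proof}
Let $E_\e=E(M_\e)$ and $D_\e=E_\e\cap P$, and let $\ell$ be the negative real axis. We will show that $P\setminus D_\e$ has exactly two components.

\step{Step 1:} \emph{For each compact $Z\subset\A$, there are a neighborhood $\U$ of $Z$ and a constant $\Lambda$ such that, for small $\e$, all points of $(\U\cap\BHH)\setminus E_\e$ lie within Euclidean distance $\Lambda\e$ of $\ell$.}

\medskip
Otherwise there are $\e_n\to0$ and points $p_n=(w_n,z_n)\notin E_{\e_n}$ tending to $Z$, with $\operatorname{dist}(p_n,\ell)/\e_n\to\infty$. View the slit from $p_n$. If $\e_n/z_n\to0$, its width tends to zero. If $z_n=O(\e_n)$, it leaves every compact set. So, along a subsequence, the views of $M_{\e_n}$ eventually contain each compact subset of two complementary open half-planes. Any limit of the views of $E_{\e_n}$ contains both caps. As $H\ge0$, these caps fill $\BHH$ up to a null set, so the limit is $\BHH$. Hence $p_n\in E_{\e_n}$ for large $n$, a contradiction.

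\medskip
By Step 1, every subsequential limit of $E_\e$ as $\e\to0$ covers $\A$. It also lies in $E(\A)$, so $E_\e\to E(\A)$ by Lemma \ref{inner}(a). Now take $Z$ to be the unit circle, with $\U$ thin. Use Step 1 in $\U$, and smooth convergence on the compact set $P\setminus\U$. For small $\e$ we obtain
$$P\setminus D_\e=\Delta\sqcup Q,$$
where $\Delta$ is a closed disk close to $P\setminus E(\A)$, and $Q$ lies within Euclidean distance $2\Lambda\e$ of the ideal point $w=-1$.

\step{Step 2:} \emph{For small $\e$, the set $Q$ is connected and unbounded in $P$.}

\medskip
Pass to the half-space model with boundary coordinate $\zeta=(1+w)/(1-w)$. Now $P$ is a vertical half-plane through $0$, and $Q=(P\setminus E_\e)\cap\{|p|<\Lambda'\e\}$ for a constant $\Lambda'$. The sector $L_\e$ becomes a convex lens containing $\{|\zeta|\le\tan(\e/2)\}$. In a disk $\{|\zeta|<r_0\}$ independent of $\e$, the domain $M_\e$ is the complement of this lens.

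Let $r\le\Lambda'\e$. Inversion in $\{|\zeta|=r\}$ moves each point of $M_\e\cap\{|\zeta|<r\}$ outward along its ray, so the image misses the lens. The image has modulus at most $r^2/\tan(\e/2)<r_0$, so it lies in $M_\e$. By Lemma \ref{reflect}, if $p\in E_\e$, $\lambda>1$ and $\lambda|p|<\Lambda'\e$, then $\lambda p\in E_\e$. Hence $Q$ is star-shaped about $0$. Since $0\notin\ov{M_\e}$, it also contains a half-disk about $0$. Step 2 follows.

\medskip
The surface $T(M_\e)$ has one boundary curve and no closed component, so it is connected. Hence $D_\e$ is connected, by Lemma \ref{double}. Each component of $\partial D_\e$ separates the plane $P$, so the connected regions $D_\e$ and $Q$ meet along exactly one of them. That curve is noncompact, since both regions are unbounded. Therefore $\ov{D_\e}$ is a closed half-plane minus an open disk, and its double is a once punctured torus.
\end{proof}

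\section{The Construction of Properly Embedded $H$-Surfaces}

Our \emph{blocks} are a round disk, the annulus $\A$, and one domain $M_\e$ given by Lemma \ref{torus}. A \emph{port} of a block $M$ is a M\"obius coordinate $w=x+iy$ in which
$$M\subset B=\{y>0\}\qquad\text{and}\qquad M\cap\{|w|<1\}=B\cap\{|w|<1\}.$$
For a port, let $N(r)=\{|w|<r\}$ and $\wh N(r)=\{|p|<r\}$. We call $\{|p|=r\}$ its \emph{wall}. Every boundary curve of a block contains an arc of a circle that bounds a disk containing the block. So we can give each block one \emph{entrance} port, and one \emph{exit} port on each boundary curve, with the disks $\ov{N(1)}$ disjoint. We also use a \emph{root} block, which is a disk with one exit and no entrance.

The \emph{chamber} of $M$ is $Y_r=\BHH\setminus\bigcup_i\wh N_i(r)$, where $i$ runs over its ports. We say that two surfaces are \emph{$\eta$-close} on $Y$ if, on the unit neighborhood of $Y$, each is a normal graph over part of the other with $C^1$ norm at most $\eta$.

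\begin{lem}\label{local}
Let $M$ be a block and $\eta>0$. For all small $r$ the following holds. If $\Omega$ is open and
\begin{equation}\label{sandwich}
M\setminus\bigcup_i\ov{N_i(r^2)}\subset\Omega\subset M,
\end{equation}
then $\Sigma(\Omega)$ and $\Sigma(M)$ are $\eta$-close on $Y_r$.
\end{lem}

\begin{proof}
Let $r_n\to0$, let $\Omega_n$ satisfy \eqref{sandwich} with $r=r_n$, and let $p_n\in Y_{r_n}$. By (C), it suffices to show that the views of $E(\Omega_n)$ and $E(M)$ from $p_n$ have the same limit along a subsequence. If $p_n$ stays bounded, this is Lemma \ref{inner}(b), because the disks $N_i(r_n^2)$ shrink to points of $\partial M$.

Otherwise, we may choose coordinates in which $p_n$ tends to a point of $\BC$. The views of $M$ then subconverge to a half-plane, to $\BC$, or to $\emptyset$. The distance from $p_n$ to $\wh N_i(r_n^2)$ is at least $\log(1/r_n)$, so the views of $N_i(r_n^2)$ have spherical diameter tending to zero. These disks meet $\partial M$, so their views accumulate only at $\infty$ or on the edge of the limiting half-plane. Hence the views of $\Omega_n$ and $M$ have the same limit, and Lemma \ref{blow}(a) applies to both.
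\end{proof}

We use the following topological result \cite{FMM} (see also \cite[Section 2.1]{MW}). Every open orientable surface has a \emph{simple exhaustion} by compact subsurfaces $S_1\subset S_2\subset\cdots$. Here $S_1$ is a disk, and each component of $S_{n+1}\setminus\Int S_n$ is an annulus, a pair of pants, or a torus with two holes, with exactly one boundary curve in $\partial S_n$.

\begin{proof}[Proof of Theorem \ref{yes}]
Take a simple exhaustion of $S$. The disk $S_1$ and the components above are the vertices of a rooted tree. Assign the root block to $S_1$. Assign the disk to each annulus, $\A$ to each pair of pants, and $M_\e$ to each torus with two holes. Then each piece other than $S_1$ is homeomorphic to $T(M)$ minus an open disk, where $M$ is its block. Match the children of each vertex with the exits of its block.

If $H<H_0$, all the blocks exist by Section 3. If $S$ has genus zero, then $M_\e$ is not needed. In that case we carry out the construction with $-H\in(-1,0]$ in place of $H$, and take the complement at the end.

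\step{Step 1: The domain.} Fix a small $r>0$. Starting from the root, place a M\"obius copy $M_v$ of the block of each vertex $v$ by the following rule. If $w$ is the exit coordinate of a parent and $w'$ is the entrance coordinate of its child, then $w'=-r^2/w$. The two ports then have the same disk $B$ and the same wall, and the disk $N(1)$ of each port is the exterior of the disk $N(r^2)$ of the other. Define
$$\Omega=\Int\bigcap_v M_v .$$
The chambers of adjacent vertices lie on opposite sides of their common wall. Distinct walls are at distance at least $\log(1/r)$. So the chambers $Y_v$ form a locally finite tiling of $\BHH$ with the pattern of the tree.

We claim that $\Omega$ satisfies \eqref{sandwich} for every $M_v$. Let $u\ne v$, and let $i$ be the port of $v$ leading toward $u$. It suffices to show that $M_u\supset B_i\setminus\ov{N_i(r^2)}$. For $u$ adjacent to $v$, this is the definition of a port. Otherwise, let $v'$ be the next vertex on the path, and let $j$ be its port leading toward $u$. By induction on the length of the path,
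$$M_u\supset B_j\setminus\ov{N_j(r^2)}\supset M_{v'}\setminus\ov{N_j(r^2)}\supset B_i\setminus\ov{N_i(r^2)}.$$
The last inclusion holds because the ports of $v'$ are disjoint, so that $\ov{N_j(1)}\subset\ov{N_i(r^2)}$.

\step{Step 2: The surface in one chamber.} By Lemma \ref{blow}(b), for small $r$ each wall meets $T(M_v)$ almost orthogonally and cuts a half-disk off it. Removing these half-disks leaves a copy of $T(M_v)$ with one marked boundary arc for each port.

By Lemma \ref{local}, near $Y_v$ the surface $\Sigma(\Omega)$ is the normal graph over $\Sigma(M_v)$ of a function $f$ with small $C^1$ norm. Since the curvature is bounded, the graphs of $\tau f$, $0\le\tau\le1$, are uniformly transverse to the walls. So $\Sigma(\Omega)\cap Y_v$ is diffeomorphic to $\Sigma(M_v)\cap Y_v$, with corresponding boundary lines on the same walls. There are only four blocks, so one $r$ works for all $v$.

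\step{Step 3: The topology.} By Step 2, $\Sigma(\Omega)$ is the interior of the orientable surface $X$ obtained by gluing the $T(M_v)$ along their marked arcs according to the tree. Let $X_n\subset X$ be the union of the $T(M_v)$ for the pieces of $S_n$. By induction, each boundary curve of $X_n$ contains exactly one unused exit arc. This matches the boundary curves of $X_n$ with those of $S_n$.

Remove thin open collars from the $X_n$ to get a compact exhaustion $S_1'\subset S_2'\subset\cdots$ of $\Int X$. Each component of $S'_{n+1}\setminus\Int S'_n$ is the boundary connected sum of an annulus and one $T(M_v)$. So it is $T(M_v)$ minus an open disk, which is the piece $v$. Thus the two exhaustions have the same pieces, attached in the same pattern. We can therefore extend an orientation preserving homeomorphism $S_1\to S_1'$, piece by piece, to a homeomorphism $S\to\Int X$.

Finally, $\Sigma(\Omega)$ is a properly embedded minimizing $H$-surface by Lemma \ref{inner}(a), (R) and Remark \ref{sets}.
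\end{proof}

\section{An Obstruction to Positive Genus}

In this section, we prove Theorem \ref{no}. The main point is an explicit curvature estimate.

\begin{lem}\label{curv}
Let $\Sigma$ be a complete, connected, two-sided, stable $H$-surface in $\BHH$ with $0\le H<1$. Write its principal curvatures as $H\pm\sqrt{(1-H^2)\mu}$. Then $\mu<15$.
\end{lem}

\begin{proof}
Since $\Sigma$ is noncompact and stable, there is a positive function $u$ with $\Delta u+(|A|^2-2)u=0$ \cite[Theorem 1]{FS}. Multiply the metric of $\Sigma$ by $1-H^2$. In the new metric, put $v=\log u$ and $s=|\nabla v|^2$. The Gauss equation, the holomorphicity of the Hopf differential, and the equation for $u$ give
$$K=-1-\mu,\qquad \Delta\log\mu=4K\ \ (\text{where }\mu>0),\qquad -\Delta v=2\mu+s-2=:\tau .$$
We will show that $\Psi=\mu+\frac32s$ is less than $15$.

\step{Step 1: Reduction to a maximum point.} Complete two-sided stable $H$-surfaces in $\BHH$ have bounded second fundamental form \cite[Main Theorem]{RST}. So near each point $\Sigma$ is a graph over a disk of fixed size, with uniform bounds on all derivatives. The Harnack inequality and Schauder estimates then bound $\Psi$. Choose $p_n$ with $\Psi(p_n)\to\sup\Psi$, move $p_n$ to a fixed point, and normalize $u(p_n)=1$. Passing to a limit, we get a disk on which the equations above hold and $\Psi$ attains this supremum at the center. We compute at that point, where $\nabla\mu=-\frac32\nabla s$ and $\Delta\Psi\le0$.

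\step{Step 2: The computation.} Choose an orthonormal frame with $\nabla v=\sqrt s\,e_1$, and put $a=\nabla^2v(e_1,e_1)$. Then $e_1(s)=2a\sqrt s$ and $\nabla\Delta v=2\nabla s$. Bochner's formula gives
\begin{equation}\label{bochner}
\tfrac12\Delta s\ge a^2+(\tau+a)^2+4sa-(1+\mu)s .
\end{equation}

Suppose first that $\mu=0$ at the point. Then $\nabla\mu=0$ and $\Delta\mu\ge0$, so $sa=0$ and $\Delta s\le0$. If $s>0$, then \eqref{bochner} gives $(s-2)^2\le s$. In any case $s\le4$, and $\Psi\le6$.

Now suppose that $\mu>0$. Since $|\nabla\mu|^2\ge9sa^2$, we have
$$\tfrac13\Delta\mu=\frac{|\nabla\mu|^2}{3\mu}-\tfrac43\mu(1+\mu)\ge\frac{3sa^2}{\mu}-\tfrac43\mu(1+\mu).$$
Add this to \eqref{bochner}. Using $2+3s/\mu=2\Psi/\mu$ and $\tau+2s=2(\Psi-1)$, we obtain
\begin{align*}
0&\ge\frac{2\Psi}{\mu}a^2+4(\Psi-1)a+\tau^2-(1+\mu)\left(s+\tfrac43\mu\right)\\
&\ge-\frac{2\mu(\Psi-1)^2}{\Psi}+\tau^2-(1+\mu)\left(s+\tfrac43\mu\right).
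\end{align*}
Substitute $s=\frac23(\Psi-\mu)$ and $\tau=\frac23(\Psi+2\mu-3)$, and multiply by $\frac92$:
$$5\mu^2-\left(4\Psi+9+\frac9\Psi\right)\mu+2\Psi^2-15\Psi+18\le0 .$$
If $\Psi\ge15$, the discriminant of this quadratic in $\mu$ is at most
$$(4\Psi+9.6)^2-20(2\Psi^2-15\Psi+18)=-24\Psi^2+376.8\,\Psi-267.84 .$$
This equals $-15.84$ at $\Psi=15$ and decreases afterwards, a contradiction. Hence $\sup\mu\le\sup\Psi<15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
The surface $\Sigma$ is complete and separates $\BHH$. Let $E$ be the side into which its mean curvature vector points. Since $H\ge7/8$, we have $15(1-H^2)\le(1+H)^2$. By Lemma \ref{curv}, the principal curvatures with respect to the inner normal satisfy $\kappa_i>-1$.

By Sard's theorem, there is a point $o\notin\ov E$ whose distance function $d$ restricts to a Morse function on $\Sigma$. On $\ov E$, the function $d$ is proper and $\nabla d\ne0$. We use Morse theory for manifolds with boundary (see \cite{La}). The homotopy type of $\ov E\cap\{d\le r\}$ changes only at critical points of $d|_\Sigma$ where $\nabla d$ points into $E$. There a cell is attached, whose dimension is the index of $d|_\Sigma$. At such a point, the Hessian of $d|_\Sigma$ has eigenvalues $\coth d+\kappa_i>0$. So only $0$-cells are attached, and $H_1(\ov E)=0$.

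Thus every closed curve in $\Sigma$ bounds in $\ov E$. Two such curves have intersection number zero in $\Sigma=\partial E$. Hence $\Sigma$ has genus zero.
\end{proof}

\section{Final Remarks}

First, we indicate where the argument of \cite{Co} breaks down. To add a handle, it attaches bridges on both sides of the surface. The appendix of \cite{Co} claims, for all $-1<H<1$, that two parallel lines in $\BC$ bound a connected embedded $H$-surface invariant under translation along the lines, the $H$-strip. Suppose that its mean curvature vector points into the region over the strip. Let $n$ be the vertical component of the outer Euclidean unit normal. Along the profile curve, $(n+H)/z^2$ is constant, so $n=\nu(z/h)$, where $h$ is the maximal height. The branches leaving the top point $(y_0,h)$ to the right and to the left therefore end at $y_0+h\omega(H)$ and $y_0-h\omega(H)$, respectively. For $H\ge H_0$ the branches meet or cross, and there is no such $H$-strip.

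The failure near $H=1$ can also be understood without the computation in Section 5. A complete noncompact stable surface with $H=1$ is a horosphere, by a theorem of da Silveira \cite{Si}. Together with the curvature estimate of \cite{RST}, this forces both principal curvatures of a complete stable $H$-surface to be close to $1$ when $H$ is. Lemma \ref{curv} is a quantitative form of this fact.

The constant $7/8$ is not optimal, and it would be interesting to know whether Theorem \ref{no} holds for all $H\ge H_0$. We make no claim about $H$-surfaces that are not stable. In particular, we do not know whether every open orientable surface embeds properly as an $H$-surface, not necessarily minimizing, when $H\ge H_0$.

\section{Appendix: The $H$-Wedge}

The substitutions $z=\cos\theta$ and $k^2=(1+H)/2$ in \eqref{omega} give
$$\omega(H)=\frac{2\mathbf{E}(k)-\mathbf{K}(k)}{2k},$$
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. The numerator decreases strictly to $-\infty$ as $k\to1$, and $\omega(0)>0$ by \eqref{omega}. So $\omega$ changes sign exactly once, at $k^2\approx0.826$, that is, at $H_0\approx0.652$.

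\begin{lem}\label{wedge}
If $0<H<H_0$, the wedge $V=\{|y|<cz\}$ is not a minimizer.
\end{lem}

\begin{proof}
Let $\phi(z)=-\int_0^z\nu/\sqrt{1-\nu^2}$ for $0\le z\le1$. This function is strictly concave, with $\phi(z)=cz+O(z^3)$ and $\phi(1)=-\omega<0$. So it is positive exactly on an interval $(0,b)$ with $b<1$. Let $\psi=\phi$ on $(0,b)$, and $\psi=0$ on $[b,\infty)$. For small $\eta>0$, remove from $V$ the bounded set
$$\{|x|<R,\ \ \eta<z<1/\eta,\ \ \psi(z)\le|y|<cz\}.$$
The two new faces in $\{|x|=R\}$ have area independent of $R$, and the new horizontal faces have area $R\cdot O(\eta)$. So $I$ changes by $4R(J+O(\eta))+C_\eta$, where $C_\eta$ is independent of $R$ and
$$J=\int_0^b\frac{\sqrt{1+\phi'^2}-\sqrt{1+c^2}}{z^2}\,dz-\frac{\sqrt{1+c^2}}{b}+2H\int_0^\infty\frac{cz-\psi}{z^3}\,dz .$$
It suffices to show that $J<0$, since we can then take $\eta$ small and $R$ large.

Integrate the last term by parts, and put $m=\sqrt{1+c^2}-Hc=\sqrt{1-H^2}$. We get $J=J(b)$, where
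$$J(\beta)=\int_0^\beta\frac{\sqrt{1+\phi'^2}-H\phi'-m}{z^2}\,dz-\frac m\beta .$$
Since $\sqrt{1+\phi'^2}>H\phi'$, the function $J(\beta)$ is increasing, so $J<J(1)$. Next,
$$\sqrt{1+\phi'^2}-H\phi'=\frac{1+H\nu}{\sqrt{1-\nu^2}}=\sqrt{1-\nu^2}+(1+H)\frac{z^2\nu}{\sqrt{1-\nu^2}},$$
and integration by parts gives
$$\int_0^1\frac{\sqrt{1-\nu^2}-m}{z^2}\,dz=m-2(1+H)\omega .$$
Therefore $J(1)=-(1+H)\,\omega(H)<0$.
\end{proof}

\end{document}
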